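# Super congruences and Euler numbers at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z.-W. Sun expressed five truncated central binomial sums, modulo powers of a prime $p$, through the Euler number $E_{p-3}$. We lift all five congruences to exact identities around any root of unity of odd order $n>1$. The identities hold to all orders and for sums of unbounded length. The simplest consequence is
$$\sum_{k=0}^{n-1}\frac{q^k}{(-q;q)_k}{2k\brack k}_q\equiv(-1)^{(n-1)/2}q^{(n^2-1)/4}\bigl(1-(1-q^n)^2\mathcal E_n(q)\bigr)\pmod{\Phi_n(q)^3},$$
where $\mathcal E_n(q)$ is an explicit rational function which governs all five sums. We show that $\mathcal E_n(q)$ is never divisible by $\Phi_n(q)$, so the order of each error term is determined exactly. We also confirm a conjecture of V. J. W. Guo.

## 1. Introduction

Let $p>3$ be a prime, and let $E_0,E_1,\ldots$ be the Euler numbers. Z.-W. Sun [S11, Theorem 1.1] proved that
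$$\sum_{k=0}^{p-1}\frac{\binom{2k}k}{2^k}\equiv\varepsilon-p^2E_{p-3}\pmod{p^3},\tag{1.1}$$
$$\sum_{k=1}^{(p-1)/2}\frac{\binom{2k}k}{k}\equiv-\frac83\varepsilon pE_{p-3},\qquad \sum_{p/2<k<p}\frac{\binom{2k}k}{k4^k}\equiv2\varepsilon pE_{p-3}\pmod{p^2},\tag{1.2}$$
$$\sum_{k=1}^{(p-1)/2}\frac1{k^2\binom{2k}k}\equiv\frac43\varepsilon E_{p-3},\qquad \sum_{k=1}^{(p-1)/2}\frac{4^k}{k^2\binom{2k}k}\equiv4\varepsilon E_{p-3}\pmod p,\tag{1.3}$$
where $\varepsilon=(-1)^{(p-1)/2}$. Later, Sun [S16] and Zhang and Pan [ZP] obtained congruences comparing the sum in (1.1) at lengths $pM$ and $M$.

As usual, $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$ and ${a\brack b}_q=(q;q)_a/((q;q)_b(q;q)_{a-b})$, and $\Phi_n(q)$ is the $n$th cyclotomic polynomial. Two rational functions are congruent modulo $\Phi_n(q)^r$ if their difference has order at least $r$ at $\Phi_n(q)$; each of them may have a pole there. Throughout the paper, $n>1$ is odd and
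$$h=\frac{n-1}2,\qquad Q=q^{n^2},\qquad C_n(q)=(-1)^hq^{(n^2-1)/4}.$$

The standard $q$-analogue of the sum in (1.1) is
$$S_N(q)=\sum_{k=0}^{N-1}\frac{q^k}{(-q;q)_k}{2k\brack k}_q=\sum_{k=0}^{N-1}\frac{(q;q^2)_k}{(q;q)_k}q^k.$$
Guo and Zeng [GZe] showed that $S_n(q)\equiv C_n(q)\pmod{\Phi_n(q)}$. Tauraso [T] conjectured for prime $n$ that this holds modulo $\Phi_n(q)^2$, and Guo [G19] proved it. The Euler number is not yet visible at that modulus. In [G20, Section 4], Guo gave $q$-analogues of Sun's congruences for $\sum\binom{2k}k^2/16^k$ modulo $p^3$, and conjectured that
$$S_n(q)\equiv\sum_{k=0}^{n-1}\frac{(q;q^2)_k^2}{(q^2;q^2)_k^2}q^{2k}\pmod{\Phi_n(q)^3}.\tag{1.4}$$
We know of no earlier proof of (1.4), nor of full $q$-analogues of (1.1)–(1.3).

The role of $E_{p-3}$ will be played by
$$\mathcal E_n(q)=\sum_{j=1}^{h}(-1)^jq^{-j^2}\frac{q^j+q^{-j}}{(q^j-q^{-j})^2}-\frac{n^2-1}{24}.$$
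To treat all powers of $\Phi_n(q)$ at once, fix a primitive $n$th root of unity $\zeta$, let $\mathbb K=\mathbb Q(\zeta)$, and substitute
$$q=\zeta e^s.$$
This embeds $\mathbb Q(q)$ in $\mathbb K((s))$, and the order at $\Phi_n(q)$ becomes the order in $s$. We omit $s$ from the arguments of power series.

**Theorem 1.1.** *There is a series $F_1(y)\in\mathbb K[[s,y]]$ with constant term $\mathcal E_n(\zeta)$ such that, for every positive integer $M$,*
$$S_{nM}(q)=C_n(q)\left(S_M(Q)-(1-q^{nM})^2\frac{(Q;Q^2)_M}{(Q;Q)_M}F_1(nMs)\right).\tag{1.5}$$
*In particular,*
$$S_{nM}(q)\equiv C_n(q)\left(S_M(Q)-\frac{\binom{2M}M}{2^M}(1-q^{nM})^2\mathcal E_n(q)\right)\pmod{\Phi_n(q)^3}.\tag{1.6}$$

For the four sums in (1.2) and (1.3), define
$$B_m(q)=\sum_{k=1}^m\frac{q^{2k}(2+q^{2k})}{1-q^{4k}}{2k\brack k}_{q^2},\qquad J_m(q)=\sum_{k=1}^m\frac{q^{2k}(q;q^2)_k}{(1-q^{2k})(q^2;q^2)_k},$$
$$P_m(q)=\sum_{k=1}^m\frac{(1+2q^{2k})q^{2k^2}}{(1-q^{2k})^2{2k\brack k}_{q^2}},\qquad T_m(q)=\sum_{k=1}^m\frac{q^k(q^2;q^2)_k}{(1-q^{2k})^2(q;q^2)_k}.$$
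The infinite series corresponding to $P_m$ occurs in [HP].

**Theorem 1.2.** *Let $M=2\mu+1$ range over the positive odd integers, and put $m=(nM-1)/2$.*

(i) *There are $\delta\in\mathbb K[[s]]$ and $F_2,\ldots,F_5\in\mathbb K[[s,y]]$, independent of $M$, such that each $F_i$ has constant term $\mathcal E_n(\zeta)$ and*
$$B_m(q)=nB_\mu(Q)-h-(1-q^{2nM}){2\mu\brack\mu}_{Q^2}F_2(nMs),\tag{1.7}$$
$$J_m(q)=nJ_\mu(Q)+\delta-(1-q^{nM})\frac{(Q;Q^2)_\mu}{(Q^2;Q^2)_\mu}F_3(nMs),\tag{1.8}$$
$$P_m(q)=n^2P_\mu(Q)-\frac{n^2-1}{24}+Q^{2\mu^2}{2\mu\brack\mu}_{Q^2}^{-1}F_4(nMs),\tag{1.9}$$
$$T_m(q)=n^2T_\mu(Q)+\frac{(Q^2;Q^2)_\mu}{(Q;Q^2)_\mu}F_5(nMs).\tag{1.10}$$

(ii) *With $c=\binom{2\mu}\mu$, we have*
$$B_m(q)\equiv nB_\mu(Q)-h-c(1-q^{2nM})\mathcal E_n(q)\pmod{\Phi_n(q)^2},\tag{1.11}$$
$$J_{nM-1}(q)-J_m(q)\equiv n\bigl(J_{M-1}(Q)-J_\mu(Q)\bigr)+\frac c{4^\mu}(1-q^{nM})\mathcal E_n(q)\pmod{\Phi_n(q)^2},\tag{1.12}$$
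$$P_m(q)\equiv n^2P_\mu(Q)-\frac{n^2-1}{24}+\frac1c\,\mathcal E_n(q)\pmod{\Phi_n(q)},\tag{1.13}$$
$$T_m(q)\equiv n^2T_\mu(Q)+\frac{4^\mu}c\,\mathcal E_n(q)\pmod{\Phi_n(q)}.\tag{1.14}$$

*Remark* 1.1. Sun's congruences are the case $n=p$, $M=1$, $q\to1$. To see this, let $\mathcal O$ be the localization of $\mathbb Z[q]$ at the ideal $(p,q-1)$. Since $\Phi_p$ is monic, an element of $\mathcal O$ congruent to $0$ modulo $\Phi_p(q)^r$ has its value at $q=1$ divisible by $p^r$. The function $(1-q)^2\mathcal E_p(q)$ lies in $\mathcal O$, and its value at $1$ is
$$\frac12\sum_{j=1}^{(p-1)/2}\frac{(-1)^j}{j^2}\equiv\varepsilon E_{p-3}\pmod p$$
by [S11, Lemma 2.4]. Thus (1.6) gives (1.1). Multiplying (1.11) and (1.12) by $1-q$ gives (1.2), and multiplying (1.13) and (1.14) by $(1-q)^2$ gives (1.3).

*Remark* 1.2. The identities yield congruences modulo every power of $\Phi_n(q)$. For $i\ne3$, the remainder $X_M=F_i(nMs)$ is an explicit rational function of $q$. Modulo $s^r$ it is a polynomial in $M$ of degree less than $r$. Hence
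$$\sum_{j=0}^r(-1)^j\binom rjX_{M+2j}\equiv0\pmod{\Phi_n(q)^r}\qquad(r=1,2,\ldots).$$

**Theorem 1.3.** (i) *Guo's congruence (1.4) holds for every odd $n>1$.*

(ii) *For every odd $n>1$ we have $\mathcal E_n(q)\not\equiv0\pmod{\Phi_n(q)}$. Moreover, as $n\to\infty$ through odd values,*
$$\frac{\mathcal E_n(e^{2\pi i/n})}{n^2}\longrightarrow-\frac1{32}+\frac{iG}{2\pi^2},$$
*where $G=\sum_{k\ge0}(-1)^k/(2k+1)^2$ is Catalan's constant.*

*Remark* 1.3. By part (ii), $S_{nM}(q)-C_n(q)S_M(Q)$ has order exactly $2$ at $\Phi_n(q)$ for all $n$ and $M$. Likewise, the last terms of (1.11)–(1.14) have orders exactly $1,1,0,0$. This concerns rational functions of $q$. At $q=1$ an extra factor $p$ can appear, as it does for $p=149$ and $241$ (see [S11]), and we prove nothing about how often that happens.

Sections 2, 3 and 4 contain the proofs of the three theorems. Inserting a parameter and specializing it to powers of $q$ is the creative microscoping of Guo and Zudilin [GZu]. The substitution $q\mapsto q^{n^2}$ and expansions at roots of unity are familiar from congruences for single $q$-binomial coefficients; see [Z].

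## 2. Proof of Theorem 1.1

Put $\mathcal R=\mathbb K[[s,x,y]]$.

**Lemma 2.1.** (i) *Let $d$ be a nonzero integer. For $A\in s\mathcal R$ there is a unique $X\in\mathcal R$ with $X(x+ds)-X(x)=A$ and $X|_{x=0}=0$. For $A\in1+s\mathcal R$ there is a unique $X\in\mathcal R$ with $X(x+ds)=AX(x)$ and $X|_{x=0}=1$.*

(ii) *A series in $\mathbb K[[s,x]]$ which vanishes at $x=ks$ for infinitely many integers $k$ is zero.*

*Proof.* The difference operator in (i) equals
$$ds\,\partial_x\left(1+\frac{ds\,\partial_x}{2!}+\frac{(ds\,\partial_x)^2}{3!}+\cdots\right).$$
The operator in parentheses is invertible on $\mathcal R$ and commutes with $\partial_x$. This gives the first assertion, and the second follows by taking logarithms. For (ii), consider each homogeneous component separately. ∎

Set
$$t_k(a;q)=\frac{(aq;q^2)_k}{(q;q)_k}q^k,\qquad S_N(a;q)=\sum_{k=0}^{N-1}t_k(a;q).$$
The next lemma is a special case of classical terminating summations. We give a direct proof.

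**Lemma 2.2.** *The sum $S_N(q^{-N};q)$ equals $0$ if $N$ is even, and $(-1)^jq^{-j^2}$ if $N=2j+1$.*

*Proof.* For $N\ge1$ we have
$$S_N(a;q)+aq^2S_N(aq^2;q)=(1+aq^{N+1})\frac{(aq^3;q^2)_{N-1}}{(q;q)_{N-1}}.\tag{2.1}$$
This is clear for $N=1$, and the induction step amounts to
$$(1-aq^{2N+1})(1+aq^{N+2})-(1-q^N)(1+aq^{N+1})=q^N\bigl(1-aq+aq^2(1-aq^{2N+1})\bigr).$$
Write $u_N=S_N(q^{-N};q)$ and $\tau=t_N(q^{-N};q)$, and note that $t_{N+1}(q^{-N};q)=q\tau$. Replacing $N$ by $N+2$ in (2.1) and taking $a=q^{-N-2}$, we get
$$u_{N+2}+q^{-N}\bigl(u_N+(1+q)\tau\bigr)=(1+q)q^{-N}\tau.$$
So $u_{N+2}=-q^{-N}u_N$. Since $u_0=0$ and $u_1=1$, the lemma follows. ∎

**Lemma 2.3.** *For $a=e^x$ we have*
$$S_n(a;\zeta)=C_n(\zeta)a^h\bigl(1-\mathcal E_n(\zeta)x^2+O(x^3)\bigr).$$

*Proof.* Let $0\le i<n$. Since $t_k(q^{-1-2i};q)=0$ for $k>i$, Lemma 2.2 gives $S_n(q^{-1-2i};q)=(-1)^iq^{-i^2}$. Taking $q=\zeta$ and $i=h+j$, we find
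$$S_n(\zeta^{-2j};\zeta)=C_n(\zeta)(-1)^j\zeta^{j-j^2}\qquad(|j|\le h).$$
Now $S_n(a;\zeta)$ is a polynomial in $a$ of degree less than $n$. Lagrange interpolation therefore yields
$$\frac{S_n(a;\zeta)}{C_n(\zeta)a^h}=\frac{1-a^n}{na^h}\sum_{|j|\le h}\frac{(-1)^j\zeta^{j-j^2}}{1-a\zeta^{2j}}
=\frac{2\sinh(nx/2)}n\sum_{|j|\le h}\frac{(-1)^j\zeta^{-j^2}}{e^{x/2}\zeta^j-e^{-x/2}\zeta^{-j}}.$$
Modulo $x^3$, the index $0$ contributes $1+(n^2-1)x^2/24$. The indices $\pm j$ together contribute $-(-1)^j\zeta^{-j^2}(\zeta^j+\zeta^{-j})x^2/(\zeta^j-\zeta^{-j})^2$. ∎

*Proof of Theorem 1.1.* Put $a=e^x$, $w=e^y$, $A=a^n$ and $W=w^n$. Let $\sigma$ be the substitution $y\mapsto y+ns$, so that $\sigma w=q^nw$ and $\sigma W=QW$. Consider
$$\Lambda=\frac{q^n(aqw^2;q^2)_n}{(qw;q)_n}\cdot\frac{1-QW}{Q(1-AQW^2)}.$$
In the first fraction, the only factors which are not units of $\mathcal R$ are $1-aq^nw^2$ and $1-q^nw$. They are unit multiples of $1-AQW^2$ and $1-QW$ respectively, so $\Lambda\in\mathcal R$. Since $\prod_{j\bmod n}(1-b\zeta^j)=1-b^n$, we have $\Lambda\in1+s\mathcal R$.

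By Lemma 2.1, applied in the variable $y$, there is $\rho\in\mathcal R$ with $\sigma\rho=\Lambda\rho$ and $\rho(x,0)=1$. Induction on $M$ gives $t_{nM}(a;q)=\rho(x,nMs)\,t_M(A;Q)$. Consequently
$$S_{n(M+1)}(a;q)-S_{nM}(a;q)=t_M(A;Q)\,\Omega(x,nMs),\tag{2.2}$$
where
$$\Omega=\rho\sum_{k=0}^{n-1}\frac{(aqw^2;q^2)_k}{(qw;q)_k}q^k\in\mathcal R.$$

The operator
$$LF=Q(1-AQW^2)\,\sigma F-(1-W)F$$
is $\mathbb K[[s,x]]$-linear. Modulo $(s,x)$ it is multiplication by $W(1-W)$, a unit multiple of $y$. Every element of $\mathbb K[[y]]$ is a constant plus a multiple of $y$. Solving degree by degree in $s$ and $x$, we can therefore write
$$\Omega=\Gamma+LF\qquad\text{with }\Gamma\in\mathbb K[[s,x]],\ F\in\mathcal R.$$
The contribution of $LF$ to (2.2) telescopes, and we obtain
$$S_{nM}(a;q)=\Gamma(x)S_M(A;Q)+(1-Q^M)\,t_M(A;Q)\,F(x,nMs).\tag{2.3}$$

Specialize $x=-nMs$, so that $a=q^{-nM}$ and $A=Q^{-M}$. If $M=2\mu+1$, then $t_M(A;Q)=0$, and Lemma 2.2 gives
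$$\Gamma(-nMs)=(-1)^hq^{-(n\mu+h)^2}Q^{\mu^2}=C_n(q)q^{-hnM}.$$
Hence $\Gamma=C_n(q)a^h$ by Lemma 2.1(ii).

If $M>0$ is even, both sums in (2.3) vanish while $t_M(A;Q)\ne0$. So $F(-nMs,nMs)=0$, and Lemma 2.1(ii) shows that $x+y$ divides $F$. We may thus write $(1-W)F=(1-w)(1-aw)H$ with $H\in\mathcal R$, and (2.3) becomes
$$S_{nM}(a;q)=C_n(q)a^hS_M(A;Q)+(1-q^{nM})(1-aq^{nM})\,t_M(A;Q)\,H(x,nMs).\tag{2.4}$$

For $M=1$ and $s=0$ this reads
$$S_n(a;\zeta)=C_n(\zeta)a^h+\frac{(1-a)(1-a^n)}n\,H(x,0)\big|_{s=0}.$$
By Lemma 2.3, the constant term of $H$ is $-C_n(\zeta)\mathcal E_n(\zeta)$. Setting $x=0$ in (2.4) proves (1.5) with $F_1(y)=-e^{ny}H(0,y)/C_n(q)$. Finally, $(Q;Q^2)_M/(Q;Q)_M$ takes the value $\binom{2M}M/2^M$ at $s=0$, and (1.6) follows. ∎

## 3. Proof of Theorem 1.2

All four identities will come from one function on $\mathbb Z^2$, of the kind used in the WZ method. Put
$$z=q^2,\qquad Z=Q^2,\qquad f(b)=\frac b{1-b},\qquad g(b)=\frac b{(1-b)^2},$$
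and let $u=e^x$, $v=e^y$, $U=u^n$, $V=v^n$. For negative indices we use $(b;z)_{-k}=1/(b/z;z^{-1})_k$.

For integers $l,m$, set
$$\beta_{l,m}=\frac{(uvz;z)_{l+m}}{(uz;z)_l(vz;z)_m}.$$
Define rational functions $I_{l,m}$ of $u,v,z$ by $I_{0,0}=0$ and
$$I_{l,m}-I_{l-1,m}=\beta_{l,m}f(uz^l),\qquad I_{l,m}-I_{l,m-1}=\beta_{l,m}f(vz^m).\tag{3.1}$$
These rules are consistent, because both routes across a unit square give
$$I_{l,m}-I_{l-1,m-1}=\beta_{l,m}\bigl(f(uz^l)+f(vz^m)-f(uvz^{l+m})\bigr).\tag{3.2}$$
A star will indicate that $(u,v,z)$ has been replaced by $(U,V,Z)$. For $F\in\mathcal R$ we write
$$F^{(\lambda,\mu)}=F(x+2n\lambda s,\ y+2n\mu s).$$

**Lemma 3.1.** *There is $r\in\mathcal R$, symmetric in $x$ and $y$, such that $r(x,0)=1$,*
$$r\,\beta_{n\lambda,n\mu}=r^{(\lambda,\mu)}\beta^*_{\lambda,\mu}\quad(\lambda,\mu\in\mathbb Z),\qquad\text{and}\qquad r(x,-x)=\frac{\sinh(nx/2)}{n\sinh(x/2)}.$$

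*Proof.* As in Section 2, the quotient $(uz;z)_n/(1-UZ)$ lies in $1+s\mathbb K[[s,x]]$. So there is $\gamma\in\mathbb K[[s,x]]$ with $\gamma(0)=1$ and
$$\gamma(x+2n\nu s)=\gamma(x)\frac{(uz;z)_{n\nu}}{(UZ;Z)_\nu}$$
for $\nu=1$, and hence for all integers $\nu$. The series $r=\gamma(x+y)/(\gamma(x)\gamma(y))$ has all the stated properties except possibly the last.

Under $x\mapsto x+2ns$, both $\gamma(x)\gamma(-x)$ and $nu^h(1-u)/(1-U)$ are multiplied by
$$z^{nh}\frac{(1-uz^n)(1-U)}{(1-u)(1-UZ)}.$$
Both equal $1$ at $x=0$, so they coincide by Lemma 2.1(i). This gives the last property. ∎

**Lemma 3.2.** *Put $\tau_{\lambda,\mu}=\beta^*_{\lambda,\mu}(1-UVZ^{\lambda+\mu+1})$. There are $D,F\in\mathcal R$ such that*
$$r\,I_{n\lambda+h,\,n\mu+h}-nI^*_{\lambda,\mu}=D+\tau_{\lambda,\mu}F^{(\lambda,\mu)}\qquad\text{for all }\lambda,\mu\in\mathbb Z.\tag{3.3}$$
*Moreover, $D(0,0)=-h$ identically in $s$.*

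*Proof.* Denote the left side of (3.3) by $\Delta_{\lambda,\mu}$. Let
$$\Omega_2=r\sum_{|j|\le h}\beta_{h,j}f(vz^j)-nf(V),$$
and let $\Omega_1$ be obtained from it by interchanging $x$ and $y$. The terms with $j\neq0$ lie in $\mathcal R$. Also $r\beta_{h,0}\in1+y\mathcal R$, and the simple poles of $f(v)$ and $nf(V)$ cancel. Thus $\Omega_1,\Omega_2\in\mathcal R$.

We have $\beta_{l+i,m+j}(u,v)=\beta_{l,m}(u,v)\,\beta_{i,j}(uz^l,vz^m)$. Together with (3.1) and Lemma 3.1, this gives
$$\Delta_{\lambda,\mu}-\Delta_{\lambda-1,\mu}=\beta^*_{\lambda,\mu}\Omega_1^{(\lambda,\mu)},\qquad
\Delta_{\lambda,\mu}-\Delta_{\lambda,\mu-1}=\beta^*_{\lambda,\mu}\Omega_2^{(\lambda,\mu)}.\tag{3.4}$$
For any $F\in\mathcal R$, the array $\tau_{\lambda,\mu}F^{(\lambda,\mu)}$ satisfies (3.4) with $\Omega_i$ replaced by $L_iF$, where
$$L_1F=(1-UVZ)F-(1-U)F^{(-1,0)},\qquad L_2F=(1-UVZ)F-(1-V)F^{(0,-1)}.$$

Computing $\Delta_{0,0}-\Delta_{-1,-1}$ from (3.4) in two ways, we get
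$$(1-UV)\Omega_2-(1-U)\Omega_2^{(-1,0)}=(1-UV)\Omega_1-(1-V)\Omega_1^{(0,-1)}.\tag{3.5}$$
For the same reason, every pair $(L_1F,L_2F)$ satisfies (3.5).

Modulo $s$, the operators $L_1$ and $L_2$ are multiplication by $U(1-V)$ and $V(1-U)$, and (3.5) becomes
$$U(1-V)\,\Omega_2\equiv V(1-U)\,\Omega_1.$$
The two multipliers are unit multiples of the coprime elements $y$ and $x$. Hence there is $G_0\in\mathbb K[[x,y]]$ with $\Omega_i\equiv L_iG_0\pmod s$ for $i=1,2$. The pair $(\Omega_i-L_iG_0)/s$ again satisfies (3.5). Iterating, we obtain $F=\sum_k s^kG_k$ with $L_iF=\Omega_i$ for $i=1,2$.

It follows that $D=\Delta_{\lambda,\mu}-\tau_{\lambda,\mu}F^{(\lambda,\mu)}$ does not depend on $\lambda$ or $\mu$. Taking $\lambda=\mu=0$ shows that $D\in\mathcal R$.

To find $D(0,0)$, take $(\lambda,\mu)=(-1,0)$. Then $\tau_{-1,0}=1-U$ and $I^*_{-1,0}=-f(U)$. By (3.1),
$$I_{-h-1,h}=-f(u)+\sum_{j=1}^h\beta_{-j,j}\bigl(f(vz^j)-f(uz^{-j})\bigr),$$
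and here $\beta_{-j,j}=(u;z^{-1})_j/(vz;z)_j\in x\mathcal R$. Putting $y=0$ and then $x=0$, we get
$$D(0,0)=\bigl(nf(e^{nx})-f(e^x)\bigr)\big|_{x=0}=-h.\qquad∎$$

We shall also need the sums
$$Y_m(b;z)=\sum_{k=1}^m g(z^k)\frac{b^k(z;z)_k}{(bz;z)_k}.$$
Note that $T_m(q)=Y_m(q^{-1};q^2)$.

**Lemma 3.3.** (i) *There is $\psi(t)\in\mathbb K[[s,t]]$, odd in $t$, such that for all $\lambda\ge0$,*
$$\psi\bigl(n(2\lambda+1)s\bigr)=\sum_{k=1}^{n\lambda+h}g(z^k)-n^2\sum_{k=1}^{\lambda}g(Z^k)+\frac{n^2-1}{24}.$$

(ii) *We have $T_h(\zeta)=\mathcal E_n(\zeta)$.*

*Proof.* (i) Let
$$\theta(t)=\sum_{|k|\le h}g(e^tz^k)-n^2g(e^{nt}).$$
Since $g(1/b)=g(b)$ and $g(e^t)=t^{-2}-1/12+O(t^2)$, this is a power series in $s$ and $t$, even in $t$, with
$$\theta(0)=2\sum_{k=1}^hg(z^k)+\frac{n^2-1}{12}.\tag{3.6}$$
It vanishes at $s=0$, as one sees by applying $(b\,d/db)^2$ to the logarithm of $\prod_{k\bmod n}(1-b\zeta^k)=1-b^n$.

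By Lemma 2.1, the equation $\psi(t+ns)-\psi(t-ns)=\theta(t)$ has a solution. The odd part of a solution is again a solution, so we take $\psi$ odd. Then $\psi(ns)=\theta(0)/2$, and (i) follows by induction on $\lambda$.

(ii) We have
$$Y_m(b/z;z)-Y_m(b;z)=g(b)\left(1-\frac{b^m(z;z)_m}{(bz;z)_m}\right).\tag{3.7}$$
Indeed, both sides vanish for $m=0$, and both increase by $b^m(z;z)_{m-1}/(b;z)_{m+1}$ on passing from $m-1$ to $m$.

Put $y_m=Y_m(z^{-m-1};z)$. Separate the last term of $y_m$, and apply (3.7) with index $m-1$ and $b=z^{-m}$. Using $(z^{-k};z)_k=(-1)^kz^{-k(k+1)/2}(z;z)_k$, we find
$$y_m-y_{m-1}=g(z^m)\bigl(1+(-1)^mq^{-m^2}(q^m+q^{-m})\bigr).$$
At $q=\zeta$ we have $z^{-h-1}=q^{-1}$, so $T_h(\zeta)=y_h$. Also $\sum_{k=1}^hg(\zeta^{2k})=-(n^2-1)/24$ by (3.6) at $s=0$. Summing over $1\le m\le h$ proves (ii). ∎

*Proof of Theorem 1.2(i).* Let $\lambda,\mu\ge0$, $l=n\lambda+h$, $m=n\mu+h$ and $M=2\mu+1$. Let $F$ be as in Lemma 3.2.

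**The sums $B_m$ and $J_m$.** At $u=v=1$, formulas (3.1) and (3.2) give
$$I_{l,m}=\sum_{k=1}^lf(z^k)+\sum_{k=1}^m\frac{(z^{l+1};z)_k}{(z;z)_k}f(z^k),\qquad I_{m,m}=B_m(q).$$
At this point (3.3) becomes
$$I_{l,m}-nI^*_{\lambda,\mu}=-h+\frac{(Z^{\lambda+1};Z)_{\mu+1}}{(Z;Z)_\mu}F(2n\lambda s,2n\mu s).\tag{3.8}$$
The case $\lambda=\mu$ is (1.7), with
$$F_2(y)=-\frac{1-e^{2ny}}{1-e^{2y}}F(y-ns,y-ns).$$

Next fix $\mu$, and subtract from (3.8) the same identity with $\mu=0$. The result depends on $\lambda$ only through $t=n(2\lambda+1)s$, because
$$z^{l+1}=e^tq,\qquad Z^{\lambda+1}=e^{nt}Q,\qquad 2n\lambda s=t-ns.$$
After clearing denominators, Lemma 2.1(ii) shows that it holds identically in $t$. At $t=0$ it is (1.8), with
$$\delta=J_h(q)-(1-Q)F(-ns,0),\qquad F_3(y)=-\frac{1-e^{ny}}{1-e^y}F(-ns,y-ns).$$

**The sums $P_m$ and $T_m$.** Here we use negative indices. Put $\kappa=(1-u)(1-v)/(1-uv)$. For $i,j\ge0$,
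$$\beta_{-i-1,-j-1}=\kappa\,\frac{(u/z;z^{-1})_i(v/z;z^{-1})_j}{(uv/z;z^{-1})_{i+j+1}}.\tag{3.9}$$
By (3.1) and (3.2) we may therefore write
$$I_{-i-1,-j-1}=f(uv)-f(u)-f(v)-\kappa\,\widetilde N_{i,j},$$
where $\widetilde N_{i,j}$ is regular at $u=v=1$. Its value $N_{i,j}$ there is symmetric in $i$ and $j$, and satisfies
$$N_{0,0}=0,\qquad N_{i,j}-N_{i,j-1}=g(z^j)\,z^{ij}{i+j\brack j}_z^{-1}.$$
Summing along the coordinate directions, and along a diagonal staircase, we get
$$N_{l,m}=\sum_{k=1}^lg(z^k)+Y_m(z^l;z),\qquad N_{m,m}=P_m(q).\tag{3.10}$$
By (3.9), the quotient $\omega=\tau_{-\lambda-1,-\mu-1}/\kappa^*$ is also regular at $u=v=1$, with value $Z^{\lambda\mu}{\lambda+\mu\brack\mu}_Z^{-1}$.

Apply (3.3) at $(-\lambda-1,-\mu-1)$, noting that $n(-\lambda-1)+h=-l-1$. Multiply by $1-uv$ and put $y=-x$. The term $D$ disappears, and $(1-uv)/(1-UV)$ becomes $1/n$. We are left with
$$r(x,-x)\Bigl(1+4\sinh^2\tfrac x2\;\widetilde N_{l,m}\Bigr)-\Bigl(1+4\sinh^2\tfrac{nx}2\;\widetilde N^*_{\lambda,\mu}\Bigr)=-\frac4n\sinh^2\tfrac{nx}2\;\omega\,F^{(-\lambda-1,-\mu-1)}.$$
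This is an identity in $\mathbb K((s))[[x]]$. Comparing coefficients of $x^2$ with the help of Lemma 3.1, we obtain
$$N_{l,m}-n^2N^*_{\lambda,\mu}+\frac{n^2-1}{24}=\frac{Z^{\lambda\mu}(Z;Z)_\mu}{(Z^{\lambda+1};Z)_\mu}\,\widehat F\bigl(n(2\lambda+1)s,\,nMs\bigr),\tag{3.11}$$
where $\widehat F(x,y)=-nF(-x-ns,-y-ns)$. The case $\lambda=\mu$ is (1.9), with $F_4(y)=\widehat F(y,y)$.

Fix $\mu$ again. By (3.10) and Lemma 3.3(i), formula (3.11) says that
$$\psi(t)+Y_m(e^t/q;z)-n^2Y_\mu(e^{nt}/Q;Z)=\frac{(e^{nt}/Q)^\mu(Z;Z)_\mu}{(e^{nt}Q;Z)_\mu}\,\widehat F(t,nMs)$$
for all $t=n(2\lambda+1)s$. As before, this holds identically in $t$. No denominator vanishes at $t=0$, and $\psi(0)=0$. So we obtain (1.10), with $F_5(y)=e^{-n(y-ns)/2}\widehat F(0,y)$.

**The constant terms.** By their definitions, $F_2,\ldots,F_5$ all have the same constant term as $-nF$. For $M=1$, identity (1.10) reads $T_h(q)=F_5(ns)$. By Lemma 3.3(ii), the common constant term is $\mathcal E_n(\zeta)$. ∎

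*Proof of Theorem 1.2(ii).* Congruences (1.11), (1.13) and (1.14) follow at once from (1.7), (1.9) and (1.10).

For (1.12), put $c_k=\binom{2k}k/4^k$. Subtracting (1.8) from the same identity with $2M-1$ in place of $M$, we get, modulo $s^2$,
$$J_{nM-h-1}(q)-J_m(q)\equiv n\bigl(J_{M-1}(Q)-J_\mu(Q)\bigr)+\bigl(Mc_\mu-(2M-1)c_{M-1}\bigr)(1-q^n)\mathcal E_n(q).\tag{3.12}$$
It remains to add the terms of $J_{nM-1}(q)$ with indices $nM-j$, where $1\le j\le h$.

Let $b_k=(q;z)_k/(z;z)_k$. As $q\to\zeta$, the $i$th block of $n$ factors in $b_{nM}$ tends to $(2i-1)/(2i)$, so $b_{nM}\equiv c_M\pmod s$. Hence
$$b_{nM-j}f(z^{nM-j})\equiv c_M(1-q^{2nM})\,\frac{(z^{-1};z^{-1})_{j-1}}{(q^{-1};z^{-1})_j}f(z^{-j})\pmod{s^2}.$$
The product of the last two factors is the $j$th term of $T_h(q)$. By Lemma 3.3(ii), the missing terms therefore sum to $2Mc_M(1-q^n)\mathcal E_n(q)$ modulo $s^2$. Since $2Mc_M=(2M-1)c_{M-1}$, adding this to (3.12) gives (1.12). ∎

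## 4. Proof of Theorem 1.3

*Proof of part (i).* Keep $z=q^2$ and $g(b)=b/(1-b)^2$, and put
$$\phi(b)=\sum_{k=0}^{n-1}\frac{(b;z)_k(z/b;z)_k}{(z;z)_k^2}z^k.$$
The right side of (1.4) is $\phi(q)$. Following the approach of Z.-H. Sun [Su] at $q=1$, we use a recurrence in the parameter:
$$\phi(b)+\frac{\phi(bz)}b=\Bigl(1+\frac1b\Bigr)\frac{(bz;z)_{n-1}(z/b;z)_{n-1}}{(z;z)_{n-1}^2}.\tag{4.1}$$
This is valid with any positive integer in place of $n$. It is clear for a sum with one term, and on passing from $k$ to $k+1$ terms both sides increase by
$$\Bigl(1+\frac1b\Bigr)(1-b)\Bigl(1-\frac1b\Bigr)\frac{(bz;z)_{k-1}(z/b;z)_{k-1}}{(z;z)_k^2}z^k.$$
The right side of (4.1) vanishes for $b=z,\ldots,z^h$, and $\phi(z)=1$. Thus
$$\phi(z^{h+1})=(-1)^hz^{h(h+1)/2}=C_n(q).\tag{4.2}$$

At $q=\zeta$, the right side of (4.1) equals $(1+1/b)g(b)/(n^2g(b^n))$. Apply (4.1) successively with $b=a\zeta,a\zeta^3,\ldots,a\zeta^{2n-1}$. After these $n$ steps the argument of $\phi$ returns to $a\zeta$, and solving for $\phi(a\zeta)$ gives
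$$\frac{\phi(a\zeta)}{C_n(\zeta)}=\frac{a^{-h}}{n^2(1+a^{-n})g(a^n)}\sum_{|j|\le h}(-a)^{-j}\zeta^{j-j^2}(1+a^{-1}\zeta^{-2j})\,g(a\zeta^{2j}).$$
Put $a=e^x$. The index $j=0$ contributes
$$\frac{\cosh(x/2)}{\cosh(nx/2)}\cdot\frac{\sinh^2(nx/2)}{n^2\sinh^2(x/2)}=1-\frac{n^2-1}{24}x^2+O(x^4).$$
The other summands are regular at $x=0$, and the factor in front of the sum is $x^2/2+O(x^3)$. Hence, at $q=\zeta$,
$$\phi(e^x\zeta)=C_n(\zeta)\bigl(1+\mathcal E_n(\zeta)x^2+O(x^3)\bigr).\tag{4.3}$$

Return to $q=\zeta e^s$. Then $\phi(e^xq)$ lies in $\mathbb K[[s,x]]$ and is even in $x$. Evaluating it at $x=ns$ by means of (4.2) and (4.3), we get
$$C_n(q)\equiv\phi(q)+C_n(\zeta)\mathcal E_n(\zeta)n^2s^2\pmod{s^3}.$$
Therefore
$$\phi(q)\equiv C_n(q)\bigl(1-(1-q^n)^2\mathcal E_n(q)\bigr)\pmod{\Phi_n(q)^3}.$$
Comparison with (1.6) for $M=1$ proves (1.4). ∎

*Proof of part (ii).* Take $\zeta=e^{2\pi i/n}$. By Lemma 3.3(ii),
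$$\mathcal E_n(\zeta)=T_h(\zeta)=-\sum_{k=1}^h\frac{e^{-\pi ik/n}}{4\sin^2(2\pi k/n)}\prod_{j=1}^k\frac{\sin(2\pi j/n)}{\sin(\pi(2j-1)/n)}.$$
All the sines are positive, so $\operatorname{Im}\mathcal E_n(\zeta)>0$. This proves the first assertion.

For the limit, write the definition of $\mathcal E_n$ as
$$\frac{\mathcal E_n(\zeta)}{n^2}=\sum_{j=1}^h\frac{(-1)^{j-1}\zeta^{-j^2}\cos(2\pi j/n)}{2n^2\sin^2(2\pi j/n)}-\frac{n^2-1}{24n^2}.$$
The $j$th summand is $O(j^{-2})$ for $j<n/4$ and $O((n-2j)^{-2})$ for $j>n/4$, uniformly in $n$. For fixed $j$ it tends to $(-1)^{j-1}/(8\pi^2j^2)$. For $j=h-k$ with $k\ge0$ fixed, we have $(-1)^h\zeta^{-j^2}\to i$, so the summand tends to $i(-1)^k/(2\pi^2(2k+1)^2)$. By dominated convergence, the limit is
$$\frac1{96}+\frac{iG}{2\pi^2}-\frac1{24}=-\frac1{32}+\frac{iG}{2\pi^2}.\qquad∎$$
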